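\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\ov}{\overline}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Weight two limits and central $L$-values]{Irreducibility of weight two limits of Galois representations and central $L$-values}
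\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma_k$ be irreducible, crystalline, Siegel-ordinary four-dimensional Galois representations of parallel weight $k$ with semi-simplified reduction $1\oplus\rho\oplus\chi$, whose traces converge as $k$ tends to $2$ $p$-adically. We prove that if the $\sigma_k$ have the same conductor as $\rho$, then the limit is irreducible as soon as $L(g,1)\neq0$ for the ordinary weight two newforms $g$ of that tame level which lift $\rho$. No $p$-adic $L$-value and no local hypothesis on the limit is needed. At arbitrary level we show that both constituents of a limit of Yoshida type are classical, and that their Rankin-Selberg Selmer group is infinite. The Galois-theoretic statements hold in every dimension. In the opposite direction, once crystallinity is dropped, an infinite central Selmer group always produces a reducible limit.
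\end{abstract}

\maketitle

\section{Introduction}

An abelian surface over $\Q$ with a rational point of order $p$ and a polarization of degree prime to $p$ has semi-simplified $p$-torsion $1\oplus\rho\oplus\chi$, where $\chi$ is the mod $p$ cyclotomic character. This is the shape of the mod $p$ representation of a Saito-Kurokawa lift. The Paramodular Conjecture for such surfaces therefore leads one to look for congruences in weight $2$ between lifts and non-lifts. In \cite{BK} Berger and Klosin propose to obtain them as $p$-adic limits of congruences in large weight $k$. This is useful only if the limit $T$ of the traces of the irreducible representations $\sigma_k$ is itself irreducible.

There are two ways in which irreducibility can fail. The limit can be of \emph{Saito-Kurokawa type}, a sum of two characters and a representation $\rho_g$ attached to a newform $g$ of weight $2$. Berger and Klosin exclude this when the central value $L(g,1)$ and the non-critical $p$-adic value $L_p(g,2)$ are \emph{both} non-zero. The limit can also be of \emph{Yoshida type}, a sum of two irreducible two-dimensional representations. They exclude this only under hypotheses on the limit itself, such as its being crystalline or classical. The obstacle they identify is that the second constituent is not known to be de Rham.

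In this paper we deal with both cases. Suppose first that the $\sigma_k$ have the same conductor as $\rho$. In the setting of \cite{BK} this is the case of paramodular level, the level that occurs in the Paramodular Conjecture. We show that Yoshida type never occurs, and that
\[
T \text{ reducible}\quad\Longrightarrow\quad T=1+\tr\rho_g+\epsilon\ \text{ with }\ L(g,1)=0\ \text{ and }\ L_p(g,2)=0 .
\]
Thus the classical condition $L(g,1)\neq 0$ alone implies irreducibility (Theorem \ref{thm:L}). At arbitrary level we show that the second constituent of a limit of Yoshida type comes from a classical newform $h$ of weight $2$, and that the Selmer group of $\rho_g\otimes\rho_h^\vee$ is infinite (Theorem \ref{thm:Y}). In particular the hypotheses on the limit in parts (I) and (II) of \cite[Proposition 6.1]{BK} can be deleted. We do not need the $\sigma_k$ to lie in a rigid analytic family, and the statements about Selmer groups hold for $\rho$ of any dimension.

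The idea is as follows. In parallel weight the two middle Hodge-Tate weights are $k-2$ and $k-1$. After a twist, the middle block of the Siegel-ordinary filtration therefore comes from a $p$-divisible group, however large $k$ is. Any extension between $1$ and $\chi$ that occurs in a lattice is then flat at $p$. At minimal level it is also unramified elsewhere, and so it splits. This leaves only one possible shape for the order generated by the image of $\sigma_k$. As a result each $\sigma_k$ yields classes of large order in both of the relevant Selmer groups, whereas the argument of \cite{BK} yields a class in one of them without saying which.

The tools have a history. The description of lattices by a graph of extensions is due to Bella\"iche \cite{Bel}, and the description of the order by a generalized matrix algebra to Bella\"iche and Chenevier \cite{BC}. The absence of crystalline extensions of $1$ by $\epsilon$ that are unramified outside $p$ is central to the construction of Selmer classes in \cite{SU} and \cite{BC}. Berger and Betina \cite{BB} combine it with paramodular level, in characteristic zero, to study the eigenvariety at Saito-Kurokawa points. For representations in the Fontaine-Laffaille range the corresponding mod $p$ statement is \cite[Corollary 4.3]{BKdef}. What we add is that the mod $p$ argument survives in unbounded parallel weight, and that it controls limits of Yoshida type as well.

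The central Selmer group is not an artefact of the method. In section \ref{sec:conv} we show that if it is infinite, then $1+\tr\rho_g+\epsilon$ is a limit of irreducible symplectic representations that have the required filtration at $p$ but are not asserted to be crystalline. This applies for instance to elliptic curves of positive rank. For root number $-1$, reducible limits with non-parallel weights were already known from \cite{SU} and \cite{BB}. Our argument is deformation-theoretic and does not depend on the sign.

These results fall short of the goal that motivates them. We prove no new case of the Paramodular Conjecture, we do not construct the crystalline sequences $\sigma_k$, and we do not decide whether their limits are classical. When $L(g,1)=0$, or when the level is not minimal, irreducibility still depends on a non-critical Selmer group whose finiteness we cannot prove in general.

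\section{Setup}\label{sec:setup}

Let $p$ be an odd prime, $\Sigma$ a finite set of primes containing $p$, and $G$ the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$. We write $D_\ell\supset I_\ell$ for decomposition and inertia groups. The $p$-adic cyclotomic character is $\epsilon$, its Hodge-Tate weight is $1$, and its reduction is $\chi$. All representations are continuous, and ``irreducible'' means absolutely irreducible.

Let $\F$ be a finite field of characteristic $p$ with Witt ring $W$. Coefficient fields are finite extensions of $W[1/p]$ inside $\ov\Q_p$. We fix one of them, $E$, with ring of integers $\Oo$ and uniformizer $\varpi$. The valuation $v$ on $\ov\Q_p$ is normalized by $v(\varpi)=1$.

Fix an irreducible $\rho:G\to\GL_d(\F)$ with $d\geq2$ and $\rho^\vee\otimes\chi\cong\rho$. Fix also a $D_p$-submodule $\rho^+\subset\rho$ and put $\rho^-=\rho/\rho^+$. We assume throughout:
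\begin{equation}\label{dist}
\text{no two of the $D_p$-modules $\rho^+$, $\rho^-$, $1\oplus\chi$ share a Jordan-H\"older factor.}
\end{equation}

\subsection{Idempotents}
The representations $1,\rho,\chi$ define a surjection $W[[G]]\to\F\times M_d(\F)\times\F$. We lift the three central idempotents to orthogonal idempotents $e_1,e_2,e_3\in W[[G]]$. We also lift the matrix units of $M_d(\F)$ to matrix units $e_{ab}$ with $\sum_ae_{aa}=e_2$. Such lifts exist in every sufficiently large finite quotient of $W[[G]]$, and hence in $W[[G]]$ by compactness.

In the same way we choose idempotents $f^+,f^0,f^1\in W[[D_p]]$. They act as the identity on the Jordan-H\"older factors of $\rho^+$, of $\rho^+\oplus1\oplus\chi$, and of $1$, respectively, and as zero on the remaining factors of $(1\oplus\rho\oplus\chi)|_{D_p}$.

A nilpotent idempotent is zero. So if an idempotent acts as zero (resp.\ as the identity) on all Jordan-H\"older factors of a finite module, or of the reduction of a lattice, then it acts in this way on the module or lattice. We use this without comment.

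\subsection{Admissible representations}
\begin{definition}\label{def:adm}
A representation $\sigma$ of $G$ on a space $U$ of dimension $d+2$ over a coefficient field is \emph{admissible} if:
\begin{enumerate}
\item $\ov\sigma^{\rm ss}\cong1\oplus\rho\oplus\chi$ and $\sigma^\vee(1)\cong\sigma$;
\item there are $D_p$-stable subspaces $U^+\subset U^0\subset U$ such that $U^+$ and $\gamma=U^0/U^+$ have semi-simplified reductions $(\rho^+)^{\rm ss}$ and $1\oplus\chi$;
\item $\gamma$ is crystalline with Hodge-Tate weights $0,1$.
\end{enumerate}
It is \emph{minimal} if moreover $\dim U^{I_\ell}=\dim\rho^{I_\ell}+2$ for all $\ell\neq p$.
\end{definition}

Swan conductors are preserved by reduction. So $\sigma$ is minimal exactly when $\sigma$ and $\rho$ have the same prime-to-$p$ conductor.

A finite $D_p$-module is called \emph{flat} if it is the generic fibre of a finite flat group scheme over $\Z_p$. Subquotients and finite sums of flat modules are flat \cite[\S2.1]{Ray}.

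\begin{lemma}\label{lem:local}
Let $\sigma$ be admissible, $\Lambda\subset U$ a stable lattice, and $Y$ a finite $D_p$-subquotient of $\Lambda$.
\begin{enumerate}
\item The submodules $f^+Y$ and $f^0Y$ are $D_p$-stable.
\item If every Jordan-H\"older factor of $Y$ is $1$ or $\chi$, then $Y$ is flat.
\item The representation $\gamma$ has an unramified one-dimensional quotient, and $\tr\sigma(f^1x)=1$ for $x\in I_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The filtration of $U$ induces a stable filtration $Y^+\subset Y^0\subset Y$. Its graded pieces are subquotients of lattices in $U^+$, $\gamma$ and $U/U^0$. The idempotent $f^+$ is the identity on $Y^+$ and zero on $Y/Y^+$, so $f^+Y=Y^+$. Likewise $f^0Y=Y^0$. This proves (1).

Every stable lattice in a crystalline representation with Hodge-Tate weights in $\{0,1\}$ is the Tate module of a $p$-divisible group over $\Z_p$ (\cite[Corollary 2.2.6]{Kis06}, \cite[Proposition 2.3.1]{Ray}). In the situation of (2), assumption \eqref{dist} gives $Y^+=0$ and $Y^0=Y$. So $Y$ is a subquotient of a lattice in $\gamma$, and is flat.

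For (3), let $\mathcal G$ be the $p$-divisible group of a lattice in $\gamma$. Then $\mathcal G[p]$ has a non-zero subquotient with trivial Galois action. This subquotient is \'etale, because for odd $p$ a finite flat $p$-group scheme over $\Z_p$ is determined by its generic fibre \cite[Th\'eor\`eme 3.3.3]{Ray}. So the \'etale quotient of $\mathcal G$ is non-zero. It is not all of $\mathcal G$, as $\chi$ is ramified. It therefore gives an unramified quotient character $u$ of $\gamma$, necessarily with $\ov u=1$. The idempotent $f^1$ kills $U^+$, $U/U^0$ and the kernel of $\gamma\to u$. Hence $\tr\sigma(f^1x)=u(x)$ for $x\in D_p$.
\end{proof}

The next lemma is classical.

\begin{lemma}\label{lem:split}
Let $X$ be a two-dimensional representation of $G$ over a finite extension of $\F$, with Jordan-H\"older factors $1$ and $\chi$. If $X$ is unramified outside $p$ and flat at $p$, then $X\cong1\oplus\chi$.
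\end{lemma}

\begin{proof}
Suppose that $\chi$ is a submodule. By Kummer theory the class of $X$ is a scalar multiple of the class of $p\in\Z[1/p]^\times$. A non-zero multiple is tr\`es ramifi\'ee, hence not flat \cite[\S2.8]{Ser}.

Suppose that $1$ is a submodule. The connected part of the group scheme splits $X|_{D_p}$. So the class of $X$ in $H^1(G,\chi^{-1})$ is unramified everywhere. If it is non-zero, then so is the $\chi^{-1}$-eigenspace of the $p$-part of the class group of $\Q(\mu_p)$. For $p=3$ that class group is trivial. For $p\geq5$ the eigenspace is zero by Herbrand's theorem \cite[Theorem 6.17]{Was}, since $B_2=1/6$.
\end{proof}

\subsection{Selmer groups}
Let $V$ be a representation of $G$ over $E$ with reduction $\rho$, and let $L\subset V$ be a stable lattice. We call $V$ \emph{nearly ordinary} if $L^+:=f^+L$ is $D_p$-stable. In that case $f^0L=L^+$. Let $V'$ be a representation over $E$ with a stable lattice $L'$ whose reduction has no Jordan-H\"older factors other than $1$ and $\chi$. Put
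\[
M=\Hom(L',L)\otimes E/\Oo,\qquad M^-=\Hom(L',L/L^+)\otimes E/\Oo,
\]
\[
\Sel(V\otimes V'^\vee)=\ker\bigl(H^1(G,M)\to H^1(D_p,M^-)\bigr).
\]
The corank of this group is the dimension of the analogous kernel with coefficients in $\Hom(V',V)$. So its finiteness does not depend on the lattices. The choices $V'=1$ and $V'=\epsilon$ give groups $\Sel(V)$ and $\Sel(V(-1))$.

\begin{lemma}\label{lem:sel}
Let $\sigma$ be admissible over an extension of $E$ with ring of integers $\Oo'$ and uniformizer $\varpi'$. Suppose that a stable lattice of $\sigma$ has a subquotient $Y$ which fits in an exact sequence of $\Oo'/\varpi^n[G]$-modules
\[
0\to L\otimes\Oo'/\varpi^n\to Y\to L'\otimes\Oo'/\varpi^n\to0
\]
that is non-split modulo $\varpi'$. Then $\varpi^{n-1}\Sel(V\otimes V'^\vee)\neq0$.
\end{lemma}

\begin{proof}
Put $M'=M\otimes_\Oo\Oo'$, and let $c\in H^1(G,M'[\varpi^n])$ be the class of $Y$. By Lemma \ref{lem:local}(1) the module $f^0Y$ is $D_p$-stable. It maps onto $L'\otimes\Oo'/\varpi^n$ with kernel $L^+\otimes\Oo'/\varpi^n$. So the sequence splits over $D_p$ after dividing by $L^+\otimes\Oo'/\varpi^n$. Thus $c$ maps into $\Sel(V\otimes V'^\vee)\otimes_\Oo\Oo'$.

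The Jordan-H\"older factors of the finite submodules of $M'$ are twists of $\rho$, so no subquotient of $M'$ has $G$-invariants. Hence the maps
\[
H^1(G,M'[\varpi'])\to H^1(G,M'[\varpi^n])\to H^1(G,M')
\]
are injective. The first sends the non-zero class of $Y/\varpi'Y$ to $(\varpi^n/\varpi')c$. Since $\varpi'$ divides $\varpi$, the image of $\varpi^{n-1}c$ in $H^1(G,M')$ is non-zero.
\end{proof}

\section{Irreducibility}\label{sec:main}

\subsection{Main assumptions}
Let $(\sigma_k)$ be a sequence of irreducible admissible representations over coefficient fields $E_k\supset E$, with rings of integers $\Oo_k$ and uniformizers $\varpi_k$. The degrees of the $E_k$ need not be bounded. We assume that $\tr\sigma_k$ converges uniformly on $G$ to a function $T:G\to\Oo$. The convergence is then uniform on $W[[G]]$.

By \cite[Theorem 1]{Tay}, $T$ is the trace of a semi-simple representation $\sigma_\infty$. We enlarge $E$ so that its irreducible constituents are defined over $E$.

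\subsection{Possible splitting types of $T$}
Characteristic polynomials converge along with traces. Hence $\ov\sigma_\infty^{\rm ss}\cong1\oplus\rho\oplus\chi$, and the constituents of $\sigma_\infty$ define a partition of $\{1,\rho,\chi\}$. We also have $\sigma_\infty^\vee(1)\cong\sigma_\infty$, so this partition is invariant under the exchange of $1$ and $\chi$. A reducible $T$ therefore has one of two forms, in each of which $V$ has reduction $\rho$:
\begin{itemize}
\item \emph{Saito-Kurokawa type}: $T=\Psi+\tr V+\epsilon\Psi^{-1}$, for a character $\Psi$ with $\ov\Psi=1$;
\item \emph{Yoshida type}: $T=\tr V+\tr V'$, with $V'$ irreducible and of semi-simplified reduction $1\oplus\chi$.
\end{itemize}

\begin{thm}\label{thm:min}
Suppose that the $\sigma_k$ are minimal and that $T$ is reducible. Then $T=1+\tr V+\epsilon$, where $V$ is nearly ordinary and has the same prime-to-$p$ conductor as $\rho$. Both $\Sel(V)$ and $\Sel(V(-1))$ are infinite.
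\end{thm}

This rests on a bound for the depth of a single congruence.

\begin{thm}\label{thm:depth}
Let $\sigma$ be irreducible, admissible and minimal, and let $V$ be nearly ordinary. If $\tr\sigma\equiv1+\tr V+\epsilon\pmod{\varpi^n}$ with $n\geq1$, then neither $\Sel(V)$ nor $\Sel(V(-1))$ is killed by $\varpi^{n-1}$.
\end{thm}

The next theorem does not assume minimality.

\begin{thm}\label{thm:Y}
Suppose that $T=\tr V+\tr V'$ is of Yoshida type. Then:
\begin{enumerate}
\item $V'$ is attached to a newform $h$ of weight $2$, trivial character and level prime to $p$;
\item $V$ is nearly ordinary and $\Sel(V\otimes V'^\vee)$ is infinite;
\item some $\ell\in\Sigma$ is congruent to $\pm1$ modulo $p$.
\end{enumerate}
\end{thm}

Theorems \ref{thm:min} and \ref{thm:depth} are proved in section \ref{sec:SK}, and Theorem \ref{thm:Y} in section \ref{sec:Y}.

\section{Siegel modular forms and $L$-values}\label{sec:siegel}

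In this section $d=2$. We assume that $\det\rho=\chi$, that $\rho^-$ is a non-trivial unramified character $\eta$, and that $\rho$ remains irreducible over $\Q(\sqrt{(-1)^{(p-1)/2}p})$. Then $\rho^+=\eta^{-1}\chi$ and \eqref{dist} holds. Let $N$ be the prime-to-$p$ conductor of $\rho$. It need not be square-free. For a newform $g$ of weight $2$ and trivial character we normalize $\rho_g$ to have determinant $\epsilon$.

Let $k$ run through integers $k\geq2$ with $k\equiv2\pmod{p-1}$ that tend to $2$ $p$-adically. Consider irreducible representations $\sigma_k:G\to\GL_4(\ov\Q_p)$ such that:
\begin{itemize}
\item[(a)] $\ov\sigma_k^{\rm ss}\cong1\oplus\rho\oplus\chi$ and $\sigma_k^\vee\cong\sigma_k(3-2k)$;
\item[(b)] $\sigma_k|_{D_p}$ is crystalline with Hodge-Tate weights $0,k-2,k-1,2k-3$;
\item[(c)] $\sigma_k$ is Siegel-ordinary: its restriction to $D_p$ is block upper triangular with diagonal blocks $\psi_k^{-1}\epsilon^{2k-3}$, $\gamma_k$, $\psi_k$, where $\psi_k$ is an unramified character with $\ov\psi_k\neq1$;
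\item[(d)] $\tr\sigma_k$ converges uniformly to a function $T:G\to\Oo$.
\end{itemize}
These conditions are among those imposed in \cite[\S3.1]{BK}.

The only non-trivial unramified factor of $\ov\sigma_k|_{D_p}$ is $\eta$, so $\ov\psi_k=\eta$. Hence $\gamma_k$ has reduction $1\oplus\chi$, and by (b) it is crystalline with weights $k-2$ and $k-1$. Thus $\sigma_k(2-k)$ is admissible. Its trace also converges to $T$, because $\epsilon^{k-2}\to1$ uniformly. So section \ref{sec:main} applies.

\begin{rem}
The motivating examples are attached to Siegel-ordinary eigenforms of general type and scalar weight $k$; see \cite[\S4]{BK}. If such a form has paramodular level $N$, then local-global compatibility and the newform theory of \cite{RS} show that the conductor of $\sigma_k$ divides $N$. It is also divisible by the conductor of $\rho$, so $\sigma_k(2-k)$ is minimal. This remark is not used in the proofs.
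\end{rem}

We write $L_p(g,2)$ for the $p$-adic $L$-value of \cite[\S3.2]{BK}.

\begin{thm}\label{thm:L}
Assume {\rm(a)--(d)}, and that every $\sigma_k$ has prime-to-$p$ conductor $N$. If $T$ is reducible, then $T=1+\tr\rho_g+\epsilon$ for a $p$-ordinary newform $g$ of weight $2$, trivial character and level $N$ or $Np$, such that
\[
\ov\rho_g\cong\rho,\qquad L(g,1)=0,\qquad L_p(g,2)=0.
\]
In particular, $T$ is irreducible if $L(g,1)\neq0$ for each of the finitely many newforms of this kind with $\ov\rho_g\cong\rho$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:min} we have $T=1+\tr V+\epsilon$, with $V$ nearly ordinary of conductor $N$. From $V^\vee(1)\cong V$ we get $(\det V)^2=\epsilon^2$. As $\det\rho=\chi$ and $p$ is odd, $\det V=\epsilon$. Put $V^+=f^+V$. The group $D_p$ acts on $V/V^+$ by the character
\[
\phi(x)=T((1-f^0)x)=\lim_k\psi_k(x)\epsilon^{2-k}(x),
\]
which is unramified and lifts $\eta$.

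The representation $\rho$ is modular by \cite{KW}. Under our irreducibility hypothesis, its finitely ramified, ordinary, $p$-distinguished lifts of determinant $\epsilon$ are modular by \cite[Theorem 5.3]{Dia}. So $V=\rho_g$ with $g$ ordinary of weight $2$, trivial character and level $N$ or $Np$.

Since $\Sel(V)$ is infinite, some non-zero class in $H^1(G,V)$ comes locally at $p$ from $H^1(D_p,V^+)$. Here $V^+=\epsilon\phi^{-1}$ with $\phi\neq1$, so $H^1(D_p,V^+)=H^1_f(D_p,V^+)$, both being one-dimensional. For $\ell\neq p$ we have $H^0(D_\ell,V)=0$, because an abelian variety has finite torsion over $\Q_\ell$. Local duality and the Euler characteristic formula then give $H^1(D_\ell,V)=0$. Hence $H^1_f(\Q,V)\neq0$. Kato \cite[Theorem 14.2]{Kato} proved that this group vanishes if $L(g,1)\neq0$, so $L(g,1)=0$.

Finally, $\Sel(V(-1))$ is contained in the group $\Sel_2$ of \cite[\S5]{BK}, which is defined with $I_p$ in place of $D_p$. It is shown there, by Iwasawa theory, that $\Sel_2$ is finite if $L_p(g,2)\neq0$. So $L_p(g,2)=0$.
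\end{proof}

\begin{cor}\label{cor:Y}
Assume {\rm(a)--(d)}. If $T$ is of Yoshida type, then $T=\tr\rho_g+\tr\rho_h$ for two $p$-ordinary newforms $g,h$ of weight $2$ such that $\Sel(\rho_g\otimes\rho_h^\vee)$ is infinite. If no prime in $\Sigma$ is congruent to $\pm1$ modulo $p$, then $T$ is not of Yoshida type.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:Y}, whose proof also shows that $h$ is ordinary. The modularity of $V$ follows as in the previous proof.
\end{proof}

\section{Ruling out Saito-Kurokawa type}\label{sec:SK}

Let $\sigma$ be irreducible and admissible. Its coefficient field is an extension of $E$ with ring of integers $\Oo'$ and uniformizer $\varpi'$. Let $A\subset\End(U)$ be the $\Oo'$-span of $\sigma(G)$. It contains the image of $W[[G]]$.

We have $U=e_1U\oplus e_2U\oplus e_3U$, with summands of dimensions $1,d,1$. Choose generators $u_1$ of $e_1U$ and $u_3$ of $e_3U$. Choose a basis of $e_2U$ in which the $e_{ab}$ are the standard matrix units. By Burnside's theorem $e_iAe_j$ is a lattice in $\Hom(e_jU,e_iU)$, and it is stable under the matrix units on both sides. So it consists of all matrices whose entries have valuation at least some number $m_{ij}$, which we take to be attained. As $A$ is a ring,
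\begin{equation}\label{tri}
m_{ii}=0,\qquad m_{ij}\leq m_{ih}+m_{hj}.
\end{equation}
Moreover
\begin{equation}\label{trace}
m_{ij}+m_{ji}=\min\{v(\tr\sigma(xy)):x\in e_iW[[G]]e_j,\ y\in e_jW[[G]]e_i\}.
\end{equation}
For $i\neq j$ this number is positive, since $x$ acts as zero on $1\oplus\rho\oplus\chi$. This is a special case of \cite[Theorem 1.4.4]{BC}.

For $j\in\{1,3\}$ consider the stable lattice $\Lambda_j=Au_j$. Rescaling the bases of the three summands gives a basis of $\Lambda_j$. In this basis the smallest valuation of an entry of the $(h,l)$ block of $A$ is
\begin{equation}\label{rescale}
m_{hl}+m_{lj}-m_{hj}.
\end{equation}
As $\Lambda_j$ is generated by $u_j=e_ju_j$, we also have:
\begin{equation}\label{cosoc}
\text{$e_j$ acts non-trivially on every non-zero quotient of $\Lambda_j$.}
\end{equation}

\begin{prop}\label{prop:shape}
If $\sigma$ is minimal, then
\[
m_{13}=m_{12}+m_{23}\qquad\text{and}\qquad m_{31}=m_{32}+m_{21}.
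\]
The first equality holds without minimality if no $\ell\in\Sigma$ is congruent to $\pm1$ modulo $p$.
\end{prop}

\begin{proof}
Let $\{i,j\}=\{1,3\}$ and suppose that $m_{ij}<m_{i2}+m_{2j}$. Put $\ov\Lambda=\Lambda_j/\varpi'\Lambda_j$. By \eqref{rescale} the $(i,2)$ and $(j,2)$ blocks vanish on $\ov\Lambda$. So $e_2\ov\Lambda$ is a submodule, isomorphic to $\rho$. The quotient $X=\ov\Lambda/e_2\ov\Lambda$ has factors $1$ and $\chi$. It is non-split by \eqref{cosoc} and flat at $p$ by Lemma \ref{lem:local}(2). By Lemma \ref{lem:split} we get a contradiction once we show that $X$ is unramified at every $\ell\neq p$.

If $\sigma$ is minimal, then
\[
\dim\rho^{I_\ell}+2=\dim U^{I_\ell}\leq\dim\ov\Lambda^{I_\ell}\leq\dim\rho^{I_\ell}+\dim X^{I_\ell},
\]
so $X$ is unramified at $\ell$.

Now drop minimality and take $(i,j)=(1,3)$. Then $X$ has quotient $\chi$, so its class lies in $H^1(G,\chi^{-1})$. The restriction of this class to $I_\ell$ is a Frobenius-invariant element of $H^1(I_\ell,\chi^{-1})\cong\chi^{-2}$. It vanishes unless $\ell^2\equiv1\pmod p$.
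\end{proof}

\begin{lemma}\label{lem:triang}
Let $\sigma$ be minimal, and suppose that
\[
\tr\sigma\equiv\Psi_1+\tr V+\Psi_3\pmod{\varpi^n},
\]
where $n\geq 1$ and $\Psi_1,V,\Psi_3$ are defined over $E$ with reductions $1,\rho,\chi$. Let $L\subset V$ be a stable lattice and let $\{i,j\}=\{1,3\}$. Then $e_i(\Lambda_j/\varpi^n)$ is a $G$-submodule of $\Lambda_j/\varpi^n$. The quotient $Y_j$ fits in an exact sequence
\[
0\to L\otimes\Oo'/\varpi^n\to Y_j\to\Psi_j\otimes\Oo'/\varpi^n\to0
\]
that is non-split modulo $\varpi'$.
\end{lemma}

\begin{proof}
The congruence extends to $W[[G]]$. By \eqref{trace} it gives $m_{hl}+m_{lh}\geq n$ whenever $h\neq l$. By \eqref{rescale} the $(j,2)$ and $(j,i)$ blocks therefore vanish modulo $\varpi^n$. So does the $(2,i)$ block, because Proposition \ref{prop:shape} gives
\[
m_{2i}+m_{ij}-m_{2j}=m_{2i}+m_{i2}\geq n .
\]
Thus $e_i(\Lambda_j/\varpi^n)$ and $(e_i+e_2)(\Lambda_j/\varpi^n)$ are submodules.

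The entries of the diagonal blocks of $\sigma(x)$ are the traces $\tr\sigma(e_1x)$, $\tr\sigma(e_{ba}x)$ and $\tr\sigma(e_3x)$. Modulo $\varpi^n$ these agree with $\Psi_1(x)$, with the entries of $x$ on $L$ in a basis adapted to the $e_{ab}$, and with $\Psi_3(x)$. This gives the exact sequence. If it split modulo $\varpi'$, then $\rho$ would be a quotient of $\Lambda_j$, contrary to \eqref{cosoc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
Apply Lemma \ref{lem:sel} to the modules $Y_1$ and $Y_3$ of Lemma \ref{lem:triang}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Let $m_{ij}$ now be the numbers attached to $\sigma_k$. In both splitting types, $e_2$ acts on $\sigma_\infty$ as the projector onto a direct summand. By \eqref{trace} and uniform convergence,
\begin{equation}\label{infty}
m_{12}+m_{21}\to\infty,\qquad m_{23}+m_{32}\to\infty .
\end{equation}
Proposition \ref{prop:shape} then gives $m_{13}+m_{31}\to\infty$. Hence $T(xy)=0$ for all $x\in e_1W[[G]]e_3$ and $y\in e_3W[[G]]e_1$. By Burnside's theorem this is impossible if $\sigma_\infty$ has an irreducible constituent with reduction $1\oplus\chi$. So $T=\Psi+\tr V+\epsilon\Psi^{-1}$.

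For $x\in I_p$, Lemma \ref{lem:local}(3) gives $\Psi(x)=T(f^1x)=\lim_k\tr\sigma_k(f^1x)=1$. So $\Psi$ is unramified at $p$.

Fix $n$, and take $k$ so large that Lemma \ref{lem:triang} applies to $\sigma_k$. Then $L\otimes\Oo_k/\varpi^n$ is a subquotient of $\Lambda=\Lambda_1$. By Lemma \ref{lem:local}(1), $f^+L$ is $D_p$-stable modulo $\varpi^n$. As $n$ is arbitrary, $V$ is nearly ordinary.

Next let $\ell\neq p$, and put $I=I_\ell$ and $r=\dim\rho^I$. The module $\Lambda^I$ is saturated of rank $r+2$. On the other hand $\ov\Lambda=\Lambda/\varpi_k$ is filtered with submodule $\chi$, middle piece $\rho$ and quotient $1$, so $\dim\ov\Lambda^I\leq r+2$. It follows that $\Lambda^I\to\ov\Lambda^I$ is onto, and that taking $I$-invariants is exact on this filtration.

In particular some $w\in\Lambda^I$ has a unit as its $e_1$-coordinate. Its image generates the quotient $\Psi\otimes\Oo_k/\varpi^n$ of $\Lambda$, so $\Psi|_I\equiv1\pmod{\varpi^n}$. Hence $\Psi$ is unramified everywhere, and therefore trivial.

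Similarly, each $\ov y\in\rho^I$ comes from some $y\in\Lambda^I$ whose $e_1$-coordinate is divisible by $\varpi_k$. After subtracting a multiple of $\varpi_kw$ we may assume that this coordinate is zero. Then $y$ defines an $I$-invariant lift of $\ov y$ to $L\otimes\Oo_k/\varpi^n$. So $(L/\varpi^n)^I\to(L/\varpi)^I$ is onto for every $n$. By compactness $L^I\to(L/\varpi)^I$ is onto, and $\dim V^I=r$. Thus $V$ and $\rho$ have the same conductor.

Finally, Theorem \ref{thm:depth} shows that no power of $\varpi$ kills $\Sel(V)$ or $\Sel(V(-1))$.
\end{proof}

\section{Ruling out Yoshida type}\label{sec:Y}

In this section we prove Theorem \ref{thm:Y}. We keep the notation $m_{ij}$ for $\sigma_k$. The proof of \eqref{infty} did not use minimality, so \eqref{infty} still holds.

\begin{lemma}\label{lem:Y}
There are stable lattices $L\subset V$ and $L'\subset V'$ with the following property. For every $n$ and all sufficiently large $k$, the lattice $\Lambda_3$ of $\sigma_k$ fits in an exact sequence
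\[
0\to L\otimes\Oo_k/\varpi^n\to\Lambda_3/\varpi^n\to L'\otimes\Oo_k/\varpi^n\to0
\]
that is non-split modulo $\varpi_k$. Moreover $m_{13}+m_{31}$ is eventually constant.
\end{lemma}

\begin{proof}
Choose $x_0\in e_1W[[G]]e_3$ and $y_0\in e_3W[[G]]e_1$ for which $c=v(T(x_0y_0))$ is as small as possible. It is finite because $V'$ is irreducible. For large $k$, \eqref{trace} gives
\[
m_{13}+m_{31}=c=v(\tr\sigma_k(x_0y_0)).
\]
So $\sigma_k(x_0)$ generates $e_1Ae_3$, and $\sigma_k(x_0)u_3$, $u_3$ is a basis of $(e_1+e_3)\Lambda_3$. In this basis the matrix of $(e_1+e_3)\sigma_k(x)(e_1+e_3)$ is
\[
\begin{bmatrix}
\tr\sigma_k(e_1x)&\tr\sigma_k(y_0x)/\tr\sigma_k(y_0x_0)\\
\tr\sigma_k(x_0x)&\tr\sigma_k(e_3x)
\end{bmatrix}.
\]
Let $L'\subset V'$ be the stable lattice generated by a non-zero vector of $e_3V'$. The same formula with $T$ in place of $\tr\sigma_k$ gives the action of $x$ on $L'$. So these matrices converge uniformly to those of $L'$. As in Lemma \ref{lem:triang}, the $(2,2)$ block converges uniformly to the action on a lattice $L\subset V$.

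By \eqref{rescale} the entries of the $(3,2)$ block have valuation at least $m_{32}+m_{23}$. Since $m_{32}\leq m_{31}+m_{12}$, those of the $(1,2)$ block have valuation at least
\[
m_{12}+m_{23}-m_{13}\geq m_{32}+m_{23}-c .
\]
Both bounds tend to infinity by \eqref{infty}. This gives the exact sequence. It is non-split modulo $\varpi_k$ by \eqref{cosoc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Y}]
Lemmas \ref{lem:Y} and \ref{lem:local}(1) show that $f^+L$ is $D_p$-stable modulo every power of $\varpi$. So $V$ is nearly ordinary, and (2) follows from Lemma \ref{lem:sel}.

By Lemma \ref{lem:local}(2) the module $L'\otimes\Oo_k/\varpi^n$ is flat, and so is its submodule $L'/\varpi^n$. This holds for all $n$, so $L'$ is the Tate module of a $p$-divisible group over $\Z_p$ \cite[Proposition 2.3.1]{Ray}. The proof of Lemma \ref{lem:local}(3) shows that $V'|_{D_p}$ has an unramified quotient of dimension one. From $V'^\vee(1)\cong V'$ and $\det V'\equiv\chi$ we get $\det V'=\epsilon$.

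We now use the theorem of Skinner and Wiles \cite{SW}. It applies to an irreducible, finitely ramified, two-dimensional $p$-adic representation of determinant $\epsilon$, with $p$ odd, which has an unramified quotient at $p$ and whose two residual characters are distinct on $D_p$. It states that such a representation is modular. So $V'=\rho_h$ with $h$ of weight $2$ and trivial character. The level of $h$ is prime to $p$, because $V'$ comes from a $p$-divisible group. This proves (1).

If (3) failed, then Proposition \ref{prop:shape} and \eqref{tri} would give
\[
m_{13}+m_{31}=m_{12}+m_{23}+m_{31}\geq m_{12}+m_{21}.
\]
The left side is eventually constant and the right side tends to infinity, a contradiction.
\end{proof}

\section{Reducible limits}\label{sec:conv}

Let $\rho$ be as in section \ref{sec:siegel}. Let $g$ be a $p$-ordinary newform of weight $2$, trivial character and level prime to $p$. We assume that $V=\rho_g$ is unramified outside $\Sigma$ and has reduction $\rho$.

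\begin{thm}\label{thm:conv}
If $\Sel(V)$ is infinite, then $1+\tr V+\epsilon$ is a uniform limit of traces of irreducible representations $G\to\GSp_4(\ov\Q_p)$ with multiplier $\epsilon$ that satisfy {\rm(1)} and {\rm(2)} of Definition \ref{def:adm}.
\end{thm}

The proof uses the fact that a complete intersection has no embedded components, in the spirit of Hartshorne's connectedness theorem \cite{Har}. We need three known results.
\begin{itemize}
\item[(i)] $H^1_f(\Q,\ad^0V)=0$ and $H^1_f(\Q,\ad^0V(1))=0$ \cite{DFG}.
\item[(ii)] $H^2(\Z[1/p],\Q_p(j))=0$ for $j=-1,0,1$. For $j=0,1$ this is class field theory. For $j=-1$ it follows by duality from the vanishing of $H^1(\Z[1/p],\Q_p(2))$ \cite{Sou}.
\item[(iii)] The Pontryagin dual of the Selmer group of $V$ over $\Q(\mu_{p^\infty})$ is a torsion Iwasawa module \cite[Theorem 17.4]{Kato}. This remains true if the local conditions at the primes $\ell\neq p$ of $\Sigma$ are dropped, since the local cohomology groups there are cotorsion.
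\end{itemize}

Let $\tau$ be the extension $0\to\epsilon\to\tau\to1\to0$ given by the Kummer class of $p$. It is unramified outside $p$ and non-split on $D_p$. We view $\sigma=V\oplus\tau$ as a representation into $\GSp_4(E)$ with multiplier $\epsilon$. Write $V^+=\epsilon\phi^{-1}$ and $V/V^+=\phi$. Since the level of $g$ is prime to $p$, we have $\phi^2\neq1$. The adjoint representation, and the Lie algebra of the stabilizer of $V^+$, are
\[
\fg=\ad^0V\oplus\ad^0\tau\oplus\Hom(\tau,V),\qquad \fp=\fb\oplus\ad^0\tau\oplus\Hom(\tau,V^+).
\]
Here $\fb\subset\ad^0V$ is the stabilizer of $V^+$. Because $\tau|_{D_p}$ is non-split, it has only scalar endomorphisms and no non-zero map to $\tau(1)$. Using this, local duality and $\phi^2\neq1$, we find
\begin{equation}\label{van}
H^0(G,\fg)=H^0(G,\fg(1))=H^0(D_p,\fg/\fp)=H^2(D_p,\fp)=0 .
\end{equation}

Consider symplectic deformations of $\sigma$ with multiplier $\epsilon$ to Artinian local $E$-algebras. We require that $V^+$ lift to a $D_p$-stable line, and that for $\ell\neq p$ the restriction to $I_\ell$ be the constant deformation. The first condition is unobstructed by \eqref{van} and has tangent space $H^1(D_p,\fp)$. The second is unobstructed because the centralizer of $\sigma(I_\ell)$ in $\Sp_4$ is smooth, and its tangent space consists of the unramified classes. Let $R$ be the universal deformation ring. Conjugation by $1_V\oplus(-1_\tau)$ defines an involution of $R$, so we may speak of even and odd elements. The odd part of $\fg$ is $\Hom(\tau,V)$.

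\begin{lemma}\label{lem:pres}
There is an equivariant presentation
\[
R=E[[t_1,t_2,t_3,b_1,\dots,b_r]]/(F_1,\dots,F_r)
\]
with $r\geq1$. The $t_i$ are even, the $b_i$ and $F_i$ are odd, and the $F_i$ lie in the square of the maximal ideal.
\end{lemma}

\begin{proof}
By the usual obstruction theory, the tangent space of $R$ is the Selmer group of $\fg$ for the above local conditions. The space of relations in a minimal presentation is a quotient of the dual Selmer group. Both statements respect the involution. By \eqref{van} and the Greenberg-Wiles formula \cite[Theorem 2.19]{DDT}, the dimensions of these two groups differ on each summand of $\fg$ by the dimension of the corresponding summand of $\fp$, minus that of the invariants of complex conjugation. The three differences are $2-1$, $3-1$ and $2-2$.

For $\ad^0V$ the condition at $p$ contains $H^1_f$, because $H^1_f(D_p,\ad^0V/\fb)=0$. So the dual Selmer group lies in $H^1_f(\Q,\ad^0V(1))$, which is zero by (i). For $\ad^0\tau$ the dual Selmer group is dual to a subspace of $H^2(\Z[1/p],\ad^0\tau)$, which is zero by (ii).

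It remains to see that the Selmer group of $\Hom(\tau,V)$ is non-zero. The quotient map $\tau\to1$ induces an injection $H^1(G,V)\to H^1(G,\Hom(\tau,V))$. By hypothesis some non-zero class in the source satisfies the condition at $p$. It satisfies the other conditions because $H^1(D_\ell,V)=0$ for $\ell\neq p$.
\end{proof}

Let $B\subset R$ be the ideal generated by the $b_i$. The quotient $S=R/B=E[[t_1,t_2,t_3]]$ classifies the deformations fixed by the involution, namely the orthogonal sums of a deformation of $V$ and a deformation of $\tau$. Write $V_S\oplus\tau_S$ for the universal one. The parts of the $F_i$ that are linear in the $b_j$ give a square presentation matrix for the $S$-module $B/B^2$. Let $\delta\in S$ be its determinant. It is not a unit.

\begin{lemma}\label{lem:delta}
We have $\delta\neq0$, and $\tau_S$ is irreducible at every prime of $S$ that is minimal over $\delta$.
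\end{lemma}

\begin{proof}
Write $\tau_S$ in a basis adapted to $e_3$ and $e_1$, in this order. The upper right entries generate the unit ideal, as $\tau$ is non-split. So $\tau_S$ is reducible exactly where the lower left entries vanish, that is, on the locus of upper triangular deformations.

Let $\fb_\tau\subset\ad^0\tau$ be the upper triangular subalgebra, a non-split extension of $E$ by $E(1)$. By (ii) we have $H^2(\Z[1/p],\fb_\tau)=0$. Moreover $H^1(\Z[1/p],\fb_\tau)$ maps isomorphically to the one-dimensional space $H^1(\Z[1/p],E)$. So the upper triangular deformations of $\tau$ are classified by a ring $E[[s]]$, and their diagonal characters are $\epsilon\theta^{-1}$ and $\theta$, where $\theta$ is the universal cyclotomic deformation of $1$. Since $V$ contributes one further parameter, the reducible locus of $\tau_S$ is an irreducible divisor in $\operatorname{Spec}S$. It suffices to show that $\delta$ does not vanish on this divisor.

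Suppose that it does. Specialize $S\to E[[s]]$, keeping $V$ constant. Then $B/B^2\otimes_SE[[s]]$ has positive rank, so the dimension of $\Hom_S(B/B^2,E[s]/s^m)$ is unbounded in $m$. This space classifies odd first-order deformations. It is therefore the Selmer group of $\Hom(\tau_S,V_S)\otimes_SE[s]/s^m$. By d\'evissage, its dimension is at most the sum of the dimensions of the Selmer groups of $V\otimes\theta^{-1}$ and $V(-1)\otimes\theta$ modulo $s^m$, taken with no conditions away from $p$. No $H^0$ terms intervene, because $\phi\neq1$ and $\phi\neq\epsilon$. These two dimensions are bounded independently of $m$, by restriction to $\Q(\mu_{p^\infty})$ and (iii). This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Let $Q\subset R$ be the preimage of a prime of $S$ that is minimal over $\delta$. Then $S_Q$ is a discrete valuation ring, and $R_Q$ is the quotient of a regular local ring of dimension $r+1$ by $r$ elements.

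We claim that $B_Q$ is not nilpotent. Otherwise $R_Q$ has dimension one, so it is a complete intersection, and its only associated prime is $B_Q$. Since $\delta\neq0$, Nakayama's lemma shows that $B$ vanishes after localization at that prime. Hence $B_Q=0$. But $(B/B^2)_Q\neq0$, because $\delta\in Q$. This proves the claim. So there is a prime $P\subset Q$ that does not contain $B$.

Next we show that the universal deformation is irreducible over the fraction field of $R/P$. Suppose that it has a non-trivial stable subspace over a finite extension of this field. Choose a valuation ring of that extension dominating $(R/P)_Q$. The subspace specializes to a stable subspace of the fibre of $V_S\oplus\tau_S$ at $Q$. The two summands of this fibre are irreducible, by Lemma \ref{lem:delta}, and are distinguished by $e_2$. So the specialization is one of them, and the subspace is a non-degenerate plane. Together with its orthogonal complement it decomposes the representation.

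The idempotent $e_2$ acts through the $R$-span of the image of $G$, so it preserves both planes. By specialization it is the identity on one and zero on the other. Therefore the deformation over $R/P$ is the orthogonal sum of the image and the kernel of $e_2$. This means that $B\subset P$, a contradiction.

By Burnside's theorem there are now $x_1,\dots,x_{16}\in G$ for which the function $\Delta=\det(\tr(x_ix_j))$ is non-zero in $R/P$. Any four-dimensional representation with $\Delta\neq0$ is irreducible.

Choose lattices in $V$ and $\tau$, so that $\sigma$ takes values in $\GSp_4(\Oo)$. Let $R^\square$ be the complete Noetherian local $\Oo$-algebra classifying the symplectic lifts of $\ov\sigma$ with multiplier $\epsilon$ for which the image of $f^+$ is $D_p$-stable. Let $z$ be the point of its rigid generic fibre given by $\sigma$. The completed local ring at $z$ classifies lifts of $\sigma$ to Artinian $E$-algebras with the same properties \cite[\S2.3]{Kis09}. It therefore maps to $R$, so $\Delta$ is not nilpotent in it. By the Nullstellensatz for affinoids, every affinoid neighbourhood of $z$ contains a point at which $\Delta\neq0$.

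Taking smaller and smaller balls around $z$ gives irreducible representations whose traces converge uniformly to $\tr\sigma=1+\tr V+\epsilon$. They satisfy (1) of Definition \ref{def:adm} by construction. They satisfy (2) with $U^+=f^+U$ and $U^0=(U^+)^\perp$.
\end{proof}

\end{document}
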